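# A short recursive proof for restricted max-min fair allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that restricted max-min fair allocation has a polynomial-time 6-approximation, which implies the (6+δ)-approximation theorem of Cheng and Mao. The algorithm is one recursive procedure that frees at least 3/7 of the value of a given set of items. Its analysis consists of one invariant, two counting arguments and a geometric series. A small modification recovers the best known ratio, 4+ε.

## 1. Introduction

There are $m$ players and $n$ indivisible items. Item $r$ has a value $v_r\ge 0$, and each player desires some of the items. Write $v(A)=\sum_{r\in A}v_r$. An allocation gives the players disjoint sets of items. Its value is the minimum, over all players, of the total value of the desired items that the player receives. Let OPT be the largest value of an allocation. This is also called the restricted Santa Claus problem.

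### Previous results

No ratio below 2 is achievable in polynomial time unless P = NP [5]. Bansal and Sviridenko [4] introduced the configuration LP. Feige [11] proved that its integrality gap is constant, and Haeupler, Saha and Srinivasan [12] made his proof algorithmic. Asadpour, Feige and Saberi [2] bounded the gap by 4, using Haxell's alternating trees [13]. The latest bounds, 3.534 by Haxell and Szabó [14] and 3.4 by Boehmer and Huang [6], do not give polynomial-time algorithms for finding an allocation.

The polynomial-time algorithms based on alternating trees achieve the following ratios.

| Authors | Ratio |
|---|---|
| Annamalai, Kalaitzis, Svensson [1] | 12.33 |
| Cheng, Mao [8] | 6+δ |
| Davies, Rothvoss, Zhang [10] | 6+δ (another version of [10] states 4+δ) |
| Cheng, Mao [9] | 4+δ |

The simplest earlier proof of the ratio 6+δ that I know is [10], which replaces alternating paths by a matroid. All four algorithms maintain layers of addable and blocking edges, with rules for collapsing layers. Their analyses show that the layers grow geometrically despite the collapses, and then count signature vectors. Bamas et al. [3] give a recursive local search for a polymatroid generalization, with ratio 8+δ in general and 4+δ when there are only two item values.

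### What is new

**Theorem 1.** *There is a deterministic algorithm that, given $\tau>0$, uses $\mathrm{poly}(m,n)$ arithmetic operations and either returns an allocation of value at least $\tau/6$ or correctly reports that $\mathrm{OPT}<\tau$.*

**Corollary (the main theorem of [8]).** *For every $\delta\in(0,1)$, a $(6+\delta)$-approximate allocation can be found with $\mathrm{poly}(m,n)/\delta$ operations.*

*Proof.* Run the algorithm for every positive $\tau=v_r(1+\delta/6)^i\le nv_r$, where $r$ is an item and $i\ge0$ is an integer. Return the best allocation found, or any allocation if none is found.

If OPT is positive, it is a sum of at most $n$ item values, so $v_r\le\mathrm{OPT}\le nv_r$ for some $r$. Some guess then satisfies $\tau\le\mathrm{OPT}<(1+\delta/6)\tau$, and this guess yields value at least $\mathrm{OPT}/(6+\delta)$. ∎

For integer values, binary search on $\tau$ gives ratio exactly 6 in time polynomial in the input size.

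The contribution is the proof of Theorem 1, not the ratio. The new ingredient is the task on which we recurse: *given a set $W$ of items, make at most 4/7 of its value occupied, without handing out any of its items.*

To do this, we reserve items outside $W$ for players who could replace the occupants of $W$. We then recurse on $W$ together with the reservations. Afterwards, either $W$ or the reserved part is at most 4/7 occupied. In the first case we are done. In the second case many reservations have become usable, and a constant fraction of the occupants of $W$ leave.

This dichotomy replaces the collapse rules and the layer-growth invariants. No linear program or signature vector is needed.

Several ingredients are borrowed:

- The split into fat and thin items is used in [4], and the idea of moving the players who block a desired set comes from [13, 2].
- Oversized reservations, batched updates and priority for earlier levels come from [1].
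- The matroid reduction and the greedy argument of Lemma 2 follow [10].
- As in [7, 8], we compare directly with an optimal allocation.

Section 2 is the complete proof of Theorem 1 and uses only textbook facts about matchings and matroids. Section 3 is an optional extension to 4+ε.

## 2. Proof of Theorem 1

### 2.1 Fat items

Scale the values so that $\tau=6$. We must give every player value at least 1. Call an item *fat* if its value is at least 1, and *thin* otherwise. Let $G$ be the bipartite graph that joins each player to the fat items it desires.

Call a set of players a *basis* if it is the set of players left unmatched by some maximum matching of $G$. These sets are the bases of a matroid, the dual of a transversal matroid [15, Chapter 39]. Let $\rho$ be its rank. A set is independent exactly when deleting it from $G$ does not reduce the maximum matching size, so independence can be tested in polynomial time.

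We use three standard facts about matroids:

- An independent set $I$ extends to a basis by adding $\rho-|I|$ elements of any given basis.
- A maximal independent subset of a set has the same span as that set.
- An independent subset of $\operatorname{span}(K)$ has at most $|K|$ elements.

It suffices to find a basis and to give each of its players desired thin items of total value at least 1. The other players can then be matched to fat items. The optimum enters only through the following observation.

> **(∗)** If $\mathrm{OPT}\ge6$, there is a basis $S^*$ whose players $p$ have pairwise disjoint sets $O_p$ of desired thin items with $v(O_p)\ge6$.

Indeed, the players who receive a desired fat item in an optimal allocation are covered by a matching of $G$. Augment this matching to a maximum matching, which still covers them, and let $S^*$ be the set of unmatched players.

### 2.2 The algorithm

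We maintain a basis whose players, the *holders*, hold pairwise disjoint *bundles* with values in $[1,2)$. Initially we take any basis and give each of its players a new *dummy* item of value 1 that nobody desires. Every bundle handed out later consists of thin items that its holder desires. Items in bundles are *occupied*, and all other items are *free*.

For a set $W$ of items, define:

- $K(W)$, the set of holders whose bundles are disjoint from $W$;
- $c(W)$, the number of bundles that meet $W$.

Thus $|K(W)|+c(W)=\rho$ whenever the holders form a basis.

Call $W$ *crowded* if its occupied items have total value more than $\frac47v(W)$. Since bundles have value less than 2, a crowded set satisfies
$$v(W)<3.5\,c(W).\tag{1}$$

Put $\gamma=1/70$.

> **Clear($W$).** While $W$ is crowded, perform the following *round*.
>
> 1. **Reserve.** Set $K=K(W)$, $c=c(W)$, $X=\emptyset$ and $W'=W$. As long as some player $p\notin\operatorname{span}(K\cup X)$ desires thin items outside $W'$ of total value at least $2.4$:
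>    - choose a set $A_p$ of such items, occupied or not, with $2.4\le v(A_p)<3.4$;
>    - add $p$ to $X$, and add the *reservation* $A_p$ to $W'$.
>
>    If in the end $|X|<\gamma c$, abort the whole algorithm and report $\mathrm{OPT}<\tau$.
>
> 2. **Recurse.** Call Clear($W'$).
>
> 3. **Hand out.** Call $p\in X$ *ready* if the free items of $A_p$ have total value at least 1. Give each ready player an inclusion-minimal set of these free items with value at least 1. This replaces its old bundle, if it has one.
>
> 4. **Prune.** Let $W_1\subseteq\dots\subseteq W_t=W$ be the arguments of the calls now active, and let $H$ be the set of holders. Then
> $$K(W_t)\subseteq\dots\subseteq K(W_1)\subseteq H.$$
> Choose a maximal independent subset of the first set in this chain, and extend it to a maximal independent subset of each later set in turn. The holders not chosen give up their bundles.

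Thin items have value less than 1. Hence $A_p$ can be built by adding one item at a time, and the new bundles have value less than 2. The set $H$ contains the previous basis, so the holders form a basis again after step 4.

The main algorithm calls Clear($\{d\}$) for each dummy $d$ in turn. When this call returns, $d$ is free, and it is never handed out again. So if all these calls return, every player of the final basis holds desired thin items of value at least 1, as required.

It remains to show that an abort is correct and that the running time is polynomial.

### 2.3 Analysis

**Lemma 1 (invariant).** *While Clear($W$) is active, including during its nested calls, no item of $W$ is handed out and $\operatorname{span}K(W)$ never shrinks.*

*Proof.* Bundles change only in steps 3 and 4 of a call whose argument contains $W$. The reservations of such a call avoid $W$. So step 3 hands out no item of $W$ and can only enlarge $K(W)$. In step 4, the set $K(W)$ belongs to the chain. It is therefore replaced by a maximal independent subset of itself, which has the same span. ∎

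In the next two lemmas we fix a round. We take $K,c,X,W'$ as they are at the end of its step 1, and put $k=|X|$. By construction, $K\cup X$ is independent and has $\rho-c+k$ elements.

**Lemma 2 (many reservations).** *If $\mathrm{OPT}\ge6$, then $k\ge\gamma c$. Hence an abort is always correct.*

*Proof.* The set $K\cup X$ extends to a basis by adding $c-k$ players of $S^*$. Each such player $p$ lies outside $\operatorname{span}(K\cup X)$. Since step 1 stopped, we have $v(O_p\setminus W')<2.4$, and so $v(O_p\cap W')>3.6$. The sets $O_p$ are disjoint, so by (1),
$$3.6\,(c-k)\le v(W')\le v(W)+3.4\,k<3.5\,c+3.4\,k.$$
Thus $7k>0.1\,c$. ∎

**Lemma 3 (progress).** *Let $\mu=\gamma/84$. If $W$ is still crowded at the end of the round, then $c(W)\le(1-\mu)c$ at that time.*

*Proof.* Consider the moment when step 2 returns. The set $W'$ is not crowded. The set $W$ is crowded, because it is crowded later and its occupied value never increases (Lemma 1). Hence at most 4/7 of the value of $W'\setminus W=\bigcup_{p\in X}A_p$ is occupied. The free value in the reservations is therefore at least $\frac37\cdot2.4\,k=\frac{36}{35}k$.

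Let $g$ be the number of ready players. The reservation of a ready player has free value less than 3.4, and every other reservation has free value less than 1. So
$$\tfrac{36}{35}k\le3.4\,g+(k-g).$$
This gives $g\ge k/84$. Since the round did not abort, $g\ge\mu c$.

After step 3, all ready players belong to $K(W)$. By Lemma 1, at the end of the round $\operatorname{span}K(W)$ contains both $K$ and the ready players. Together these form an independent set of size $|K|+g$. Hence $|K(W)|\ge|K|+g$, that is, $c(W)\le c-g$. ∎

Every argument of Clear consists of one dummy and some thin items. Its value therefore lies between 1 and $V=n+1$.

**Lemma 4 (running time).** *Put $a=\gamma/4$, and let $D$ be a constant with $(1+a)^{D-1}\ge2/(a\mu)$. A call Clear($W$) generates at most $2\,(V/v(W))^D$ calls, counting itself.*

*Proof.* By Lemma 3, a call has at most $m$ rounds. Arguments grow strictly from a call to its subcalls. So the recursion tree is finite, and we use induction from its leaves.

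Let $w=v(W)$. Number the rounds that reach step 2 as $j=0,1,2,\dots$, **from last to first**. Let $c_j$ and $w_j$ be the values of $c$ and $v(W')$ in round $j$. By (1) we have $c_0\ge w/4$, and by Lemma 3 we have $c_j\ge(1-\mu)^{-j}c_0$. Round $j$ makes at least $\gamma c_j$ reservations, each of value at least 1. Hence
$$w_j\ge w+\gamma c_j\ge w\bigl(1+a(1-\mu)^{-j}\bigr).$$
In particular, $w/w_j\le1/(1+a)$ and $w/w_j\le(1-\mu)^j/a$. Therefore
$$\sum_j\Bigl(\frac w{w_j}\Bigr)^D\le(1+a)^{1-D}\sum_{j\ge0}\frac{(1-\mu)^j}{a}=\frac{(1+a)^{1-D}}{a\mu}\le\frac12 .$$
By induction, the number of calls is at most
$$1+\sum_j2(V/w_j)^D\le1+(V/w)^D\le2(V/w)^D.\qquad∎$$

Lemmas 3 and 4 do not assume $\mathrm{OPT}\ge6$. So on every input the main algorithm makes at most $2m(n+1)^D$ calls in total. Each round either makes a call or aborts, and apart from that call it takes $\mathrm{poly}(m,n)$ operations. This proves Theorem 1. ∎

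The exponent is large, and I have not tried to reduce it. The value $D=4300$ works.

## 3. The same recursion gives 4+ε

We now add the *limited blocking* rule of Cheng and Mao [9]: once a bundle overlaps the reservations by a small amount, later reservations must avoid it. The marking argument below is also theirs.

**Theorem 2.** *For every fixed $\varepsilon\in(0,1]$, Theorem 1 holds with $4+4\varepsilon$ in place of 6.*

*Proof.* Scale so that $\tau=4+4\varepsilon$. Then (∗) holds with $4+4\varepsilon$ in place of 6. Put
$$\eta=\varepsilon^2/8,\qquad\gamma=\varepsilon^3/33,\qquad\mu=\varepsilon\gamma/8,$$
and change the algorithm in two ways.

- Call $W$ crowded if $v(W)<(2+2\varepsilon)\,c(W)$.
- During step 1, call a bundle $B$ *closed* if it meets $W$ or if $v(B\cap(W'\setminus W))\ge\eta$. Let $Z$ be the union of the current $W'$ and the currently closed bundles. In step 1, replace "outside $W'$" by "outside $Z$", and replace 2.4 and 3.4 by $1+\varepsilon$ and $2+\varepsilon$.

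For a dummy $d$, the set $\{d\}$ is still crowded exactly when $d$ is occupied. Lemma 1 is unchanged. Crowded sets satisfy $c(W)\ge v(W)/4$ and reservations have value at least 1, so Lemma 4 follows from Lemma 3 as before. It remains to reprove Lemmas 2 and 3.

*Many reservations.* Suppose $\mathrm{OPT}\ge4+4\varepsilon$, and consider the end of step 1. The reservations have total value at most $3k$, so at most $c+3k/\eta$ bundles are closed. Each closed bundle meets $W'$, so by minimality it has value less than 1 outside $W'$. As in Lemma 2, there are $c-k$ players $p\in S^*$ with $v(O_p\cap Z)>3+3\varepsilon$. Hence
$$(3+3\varepsilon)(c-k)\le v(Z)\le(2+2\varepsilon)c+3k+(c+3k/\eta).$$
Thus $\varepsilon c\le(9+24/\varepsilon^2)k\le33k/\varepsilon^2$, that is, $k\ge\gamma c$.

*Progress.* Suppose $W$ is crowded at the end of the round. By Lemma 1, $c(W)$ never increases. So when step 2 returns, $W$ is crowded and $W'$ is not.

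Let $Y$ be the set of bundles that meet a reservation at this moment. No item of $W'$ was handed out during step 2, so each bundle in $Y$ was already present in step 1. It was not closed at the start of that step, so it avoids $W$. Therefore
$$|Y|=c(W')-c(W)\le\frac{v(W')-v(W)}{2+2\varepsilon}\le\frac{2+\varepsilon}{2+2\varepsilon}\,k\le\Bigl(1-\frac\varepsilon4\Bigr)k.$$

For each $B\in Y$, mark the last reservation that meets $B$. Just before that reservation was made, $B$ was not closed. So $B$ has value less than $\eta$ in all the other reservations together.

At least $\varepsilon k/4$ reservations are unmarked, and their occupied items have total value at most $\eta k$. A reservation whose player is not ready has occupied value more than $\varepsilon$. At most $\eta k/\varepsilon=\varepsilon k/8$ of the unmarked reservations are of this kind. Hence at least $\varepsilon k/8\ge\mu c$ players are ready, and the last paragraph of the proof of Lemma 3 applies unchanged. ∎

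In this version Lemma 4 gives the exponent $D=O(\varepsilon^{-3}\log(2/\varepsilon))$. Guessing $\tau$ as in the Corollary yields a polynomial-time $(4+\delta)$-approximation for every fixed $\delta>0$.
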